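# When is a cloning system an action operad?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aramayona, Cantero, Carmona and Gutiérrez identified action operads with cloning systems that carry an extra family of homomorphisms and satisfy eight further axioms. We show that, once some element of $G_2$ exchanges the two strands, being an action operad is a property of an ordinary cloning system. It amounts to one commutation axiom and one equation in $G_4$, and the operad structure is unique. With no hypothesis on permutations, we determine exactly which Witzel–Zaremsky cloning systems embed in action operads. We also show that every operadic cloning system is restricted, so the known correspondence misses the signed symmetric and twisted braid groups. We then extend it to a correspondence that includes them.

## 1. Introduction

### Definitions

We number the axioms as in [ACCG]. Write $[n]=\{1,\dots,n\}$. For $\sigma\in\Sigma_n$, let $c_j\sigma\in\Sigma_{n+1}$ be obtained by replacing the strand starting at $j$ by two parallel strands.

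A **bare cloning system** consists of groups $G_n$ ($n\ge1$), homomorphisms $\pi\colon G_n\to\Sigma_n$ and maps $\kappa_j\colon G_n\to G_{n+1}$ ($j\in[n]$). Writing $g(i)$ for $\pi(g)(i)$, we require:

- **(ii)** $\pi(\kappa_jg)$ and $c_j\pi(g)$ agree outside $\{j,j+1\}$;
- **(iv)** $\kappa_l\kappa_j=\kappa_{j+1}\kappa_l$ for $l<j$;
- **(v)** $\kappa_j(gh)=\kappa_{h(j)}(g)\,\kappa_j(h)$.

When the $\kappa_j$ are injective, these are the 2-ary cloning systems of [SZ1].

A **cloning system** also has homomorphisms $\iota\colon G_n\to G_{n+1}$ such that, for $g\in G_n$:

- **(i)** $\pi(\iota g)$ is $\pi(g)$ extended by fixing $n+1$;
- **(iii)** $\kappa_j\iota g=\iota\kappa_jg$ for $j\le n$;
- **(vii)** $\kappa_{n+1}\iota g=\iota\iota g$.

Axiom (vii) is part of the original definition [WZ, Definition 2.18], although [ACCG] lists it separately. The original definition also requires $\iota$ to be injective. We assume this only where we say so.

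Two optional conditions are:

- **(ii+)** $\pi\kappa_j=c_j\pi$, in which case the system is called *restricted*;
- **(iv+)** $\kappa_{j+1}\kappa_j=\kappa_j\kappa_j$.

An **action operad** is a non-symmetric operad $(G_n)_{n\ge1}$ whose terms are groups, with an operad map $\pi$ to the symmetric groups consisting of homomorphisms, such that
$$(ff')\circ_j(hh')=(f\circ_{f'(j)}h)(f'\circ_jh').\tag{1.1}$$
Its underlying cloning system has $\kappa_jg=g\circ_je_2$ and $\iota g=e_2\circ_1g$, where $e_n$ is the identity of $G_n$.

Morphisms are families of homomorphisms commuting with all the structure, including $\pi$. Embeddings are levelwise injective morphisms.

### Previous results

The best previous comparison is [ACCG, Theorem 6.3]. It identifies action operads with *restricted operadic* cloning systems. These carry additional homomorphisms $\zeta\colon G_n\to G_{n+1}$, which add a strand on the left. They must satisfy eight further axioms: (i′), (ii+), (iii′), (iv+), (vi), (vii′), (viii) and (ix). The second half of that theorem concerns *operadic* cloning systems, for which (ii+) is dropped.

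Other descriptions also take more structure as given. Yoshida [Y] characterises action operads with nullary operations among crossed interval groups, in which strands can be added on both sides. Corner and Gurski [CG] characterise action operads by block sum and duplication maps. Semidetnov [S] constructs operads from crossed simplicial groups with additional structure.

### New results

Put $K_j^m=\kappa_j\circ\dots\circ\kappa_j$ ($m-1$ factors), a map $G_n\to G_{n+m-1}$. Our one commutation axiom is *locality*:

> **(L)** If $g\in G_n$ and $g(1)=1$, then $K_1^m(g)$ commutes with $\iota^{n-1}(h)$ for all $m\geq1$ and $h\in G_m$.

This is the special case of axiom (viii) of [ACCG] in which the first strand is cloned and is fixed by $g$. It does not mention $\zeta$.

**Theorem A.** *Let $G$ be a cloning system, and let $t\in G_2$ have $\pi(t)=(1\,2)$. Then $G$ underlies an action operad if and only if it satisfies* (L) *and the single equation*
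$$\kappa_1\kappa_1t=\kappa_2\kappa_1t\quad\text{in }G_4.\tag{E}$$
*The operad structure is then unique, and every morphism of cloning systems from $G$ to an action operad is a morphism of action operads.*

Thus action operads with $\pi(G_2)=\Sigma_2$ form a full subcategory of ordinary cloning systems. The next theorem has no hypothesis on $\pi$.

**Theorem B.**

1. *A cloning system with injective $\iota$ embeds in an action operad if and only if it satisfies* (ii+), (iv+) *and* (L).
2. *A bare cloning system embeds in an action operad if and only if it satisfies* (ii+) *and* (iv+) *and $K_1^m(G_1)$ is central in $G_m$ for every $m$.*

**Theorem C.** *Every operadic cloning system is restricted.*

So the second half of [ACCG, Theorem 6.3] covers no more cloning systems than the first. In particular it does not cover the signed symmetric and twisted braid systems, which [ACCG] presents as examples of it. The following extension of Theorem A does cover them. It also covers the systems defining the binary Röver–Nekrashevych groups and their braided versions. The terms are defined in Section 7.

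**Theorem D.** *Up to isomorphism, there is an explicit bijection between:*

- *triples $(A,H,\psi)$, where $A$ is an action operad with $\pi(A_2)=\Sigma_2$, $H$ is a group, and $\psi\colon H\to A_2\ltimes H^2$ is a homomorphism;*
- *labelled cloning systems that satisfy* (L) *whenever the first label of $g$ is trivial, and that contain an element $t\in G_2$ with trivial labels satisfying $\pi(t)=(1\,2)$ and* (E).

Section 8 gives examples showing that Theorems A and B are sharp.

## 2. Insertions

Let $G$ be a bare cloning system. By (v), $\kappa_j$ preserves identity elements. Under (ii+), $\pi(K_j^mg)$ is $\pi(g)$ with its $j$-th strand replaced by $m$ parallel strands, and induction gives
$$K_j^m(gh)=K_{h(j)}^m(g)\,K_j^m(h).\tag{2.1}$$
Under (iv+), we have $\kappa_k\kappa_j=\kappa_j\kappa_{k-1}$ for all $k>j$. Hence
$$\kappa_kK_j^m=\begin{cases}K_{j+1}^m\kappa_k&k<j,\\ K_j^{m+1}&j\le k<j+m,\\ K_j^m\kappa_{k-m+1}&k\ge j+m.\end{cases}\tag{2.2}$$

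A family of **insertions** consists of homomorphisms $\nu_j^n\colon G_m\to G_{n+m-1}$, for $m,n\ge1$ and $j\in[n]$, satisfying the following for $g\in G_n$ and $h\in G_m$.

**(N1)** $\nu_1^1=\mathrm{id}$. The permutation $\pi(\nu_j^nh)$ acts as $\pi(h)$ on the block $\{j,\dots,j+m-1\}$ and fixes everything else.

**(N2)** $\nu_j^n\nu_i^l=\nu_{i+j-1}^{n+l-1}$.

**(N3)**
$$\kappa_k\nu_j^n(h)=\begin{cases}\nu_{j+1}^{n+1}(h)&k<j,\\ \nu_j^n(\kappa_{k-j+1}h)&j\le k<j+m,\\ \nu_j^{n+1}(h)&k\ge j+m.\end{cases}$$

**(N4)** $K_j^m(g)\,\nu_j^n(h)=\nu_{g(j)}^n(h)\,K_j^m(g)$.

The next lemma reformulates the first half of [ACCG, Theorem 6.3]; compare [Y]. We include a proof to keep the paper self-contained.

**Lemma 2.1.** *The bare cloning system of an action operad satisfies* (ii+) *and* (iv+). *Conversely, the action operad structures inducing a given bare system with these two properties correspond bijectively to families of insertions, by*
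$$\nu_j^n(h)=e_n\circ_jh,\qquad f\circ_jh=K_j^m(f)\,\nu_j^n(h).$$

*Proof.* In an action operad, (1.1) shows that the unit is $e_1$. It also shows that $e_n\circ_je_m$ is idempotent, hence equal to $e_{n+m-1}$. Thus $K_j^mf=f\circ_je_m$. Conditions (ii+), (iv+) and (N1)–(N3) are now instances of the operad axioms and of the fact that $\pi$ is an operad map. By (1.1), both sides of (N4) equal $g\circ_jh$.

Conversely, define $\circ_j$ from a family of insertions. Then $e_1$ is a unit, $f\circ_je_2=\kappa_jf$ and $e_n\circ_jh=\nu_j^nh$. The map $\pi$ preserves compositions by (ii+) and (N1). Equation (1.1) follows from (N4) and (2.1).

For associativity let $f\in G_n$, $g\in G_m$ and $h\in G_l$. If $i\le k<i+m$, then (2.1), (2.2) and (N1)–(N3) give
$$(f\circ_ig)\circ_kh=K_i^{m+l-1}(f)\;\nu_i^n(K^l_{k-i+1}g)\;\nu_i^n(\nu^m_{k-i+1}h)=f\circ_i(g\circ_{k-i+1}h).$$
If $i<k\le n$ and $k'=k+m-1$, they give
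$$\begin{aligned}(f\circ_kh)\circ_ig&=K_i^mK_k^l(f)\;\nu_{k'}^{n+m-1}(h)\;\nu_i^{n+l-1}(g),\\ (f\circ_ig)\circ_{k'}h&=K_i^mK_k^l(f)\;\nu_i^{n+l-1}(g)\;\nu_{k'}^{n+m-1}(h).\end{aligned}$$
The last two factors commute by (N4), because $\nu_i^{n+l-1}g=K_{k'}^l(\nu_i^ng)$ and $\nu_i^ng$ fixes $k'$. ∎

In an action operad, $\iota=\nu_1^2$ and $\iota^{n-1}=\nu_1^n$. So (L) is the case $j=g(j)=1$ of (N4), and the centrality of $K_1^m(G_1)$ is the case $n=1$. This proves that the conditions in Theorems A and B are necessary.

**Convention.** In a cloning system, an element $h\in G_m$ appearing in a formula in $G_N$ stands for $\iota^{N-m}h$. By (iii), $\kappa_kh$ is unambiguous for $k\le m$. By (iii) and (vii),
$$\kappa_kh=h\qquad\text{for }h\in G_m\text{ and }k>m.\tag{2.3}$$

## 3. Deriving (ii+) and (iv+)

By (ii), $\kappa_jg$ maps $\{j,j+1\}$ onto $\{g(j),g(j)+1\}$. Define $\varepsilon_j(g)\in\{0,1\}$ by
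$$(\kappa_jg)(j)=g(j)+\varepsilon_j(g).$$
Condition (ii+) says that all these numbers vanish. They are unchanged by $\iota$, and (v) gives
$$\varepsilon_j(gh)\equiv\varepsilon_{h(j)}(g)+\varepsilon_j(h)\pmod 2.\tag{3.1}$$

**Proposition 3.1.** *Let $G$ and $t$ be as in Theorem A, and assume* (L) *and* (E). *Then each $G_n$ is transitive on $[n]$, and* (ii+) *and* (iv+) *hold.*

*Proof.* Put $a_1=e_1$, $a_2=t$, and $a_{j+1}=\kappa_2a_j$ for $j\ge2$. Then $a_j\in G_j$, and $a_j(1)=j$ by (ii). This proves transitivity. Moreover, if $g\in G_n$ and $g(j)=k$, then
$$ga_j=a_ks\quad\text{for some }s\in G_n\text{ with }s(1)=1.\tag{3.2}$$

*Step 1: if $s\in G_n$ fixes $1$, then $\varepsilon_1(s)=0$.* Otherwise $h=\kappa_1s\in G_{n+1}$ exchanges $1$ and $2$. Put $m=n+2$ and regard $h$ as an element of $G_m$, so that $h(m)=m$. By (ii), $x=K_1^ms=K_1^{m-1}(\kappa_1s)$ sends $m$ to $1$. Thus $(xh)(m)=1$ and $(hx)(m)=2$, contradicting (L).

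*Step 2: (ii+) holds.* We have $\kappa_1\kappa_2g=\kappa_3\kappa_1g$, and $\kappa_3$ does not change the relative order of the images of $1$ and $2$. So $\varepsilon_1(\kappa_2g)=\varepsilon_1(g)$. Hence $\varepsilon_1(a_j)=\varepsilon_1(t)$ for all $j\ge2$, while $\varepsilon_1(a_1)=0$. By (3.1), (3.2) and Step 1,
$$\varepsilon_j(g)\equiv\varepsilon_1(a_j)+\varepsilon_1(a_{g(j)})\pmod2.\tag{3.3}$$
It remains to show that $\varepsilon_1(t)=0$. If not, $x=\kappa_1t$ has permutation $(1\,3)$. Then $(\kappa_1x)(3)=2$ by (ii). Also $\varepsilon_2(x)=0$ by (3.3), so $(\kappa_2x)(2)=2$. This contradicts (E), which says that $\kappa_1x=\kappa_2x$.

*Step 3: (iv+) holds.* Call a pair $(g,j)$ *good* if $\kappa_{j+1}\kappa_jg=\kappa_j\kappa_jg$. Goodness is preserved by $\iota$. By (v) and (ii+), the maps $\kappa_{j+1}\kappa_j$ obey the same product rule (2.1) as the maps $\kappa_j\kappa_j$. So if two of the pairs $(g,h(j))$, $(h,j)$, $(gh,j)$ are good, then so is the third. By (3.2), it suffices to treat the pairs $(a_j,1)$, and the pairs $(s,1)$ with $s(1)=1$.

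The pair $(t,1)$ is good by (E). Axiom (iv) gives
$$\kappa_2\kappa_1\kappa_2=\kappa_4\kappa_2\kappa_1,\qquad \kappa_1\kappa_1\kappa_2=\kappa_4\kappa_1\kappa_1.$$
So every $(a_j,1)$ is good, by induction.

If $s(1)=1$, then (L) with $m=2$ gives $\kappa_1(s)\,t=t\,\kappa_1(s)$. Apply $\kappa_1$, and then use (L) with $m=3$:
$$\kappa_2\kappa_1(s)\cdot\kappa_1(t)=\kappa_1(t)\cdot\kappa_1\kappa_1(s)=\kappa_1\kappa_1(s)\cdot\kappa_1(t).$$
Cancelling $\kappa_1(t)$ shows that $(s,1)$ is good. ∎

## 4. Constructing the operad

We insert at position $j$ by inserting at position $1$ and conjugating. This imitates the naturality of the braiding in a braided monoidal category.

For later use we also treat the direct limit $G_\infty$ along the maps $\iota$. It acts on $[\infty]=\{1,2,\dots\}$ and has maps $\kappa_j$ for all $j\ge1$. It inherits (ii), (iv) and (v), and also any of (ii+), (iv+) and (L) that hold in $G$. We set $\infty+k=\infty$.

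**Lemma 4.1.** *Let $G$ be a cloning system satisfying* (ii+), (iv+) *and* (L). *Let $\mathcal N$ be either $\{1,2,\dots\}$ or $\{\infty\}$, and suppose that $G_n$ is transitive on $[n]$ for all $n\in\mathcal N$. For $n\in\mathcal N$, $j\in[n]$ and $h\in G_m$ with $m$ finite, choose $a\in G_n$ with $a(1)=j$ and put*
$$\nu_j^n(h)=K_1^m(a)\,h\,K_1^m(a)^{-1}\in G_{n+m-1}.\tag{4.1}$$
*This is independent of $a$, and*
$$\nu_1^n(h)=h,\qquad \nu_j^n(\iota h)=\nu_j^{n+1}(h).\tag{4.2}$$
*In particular, when $\mathcal N=\{\infty\}$, each $\nu_j^\infty$ defines an endomorphism of $G_\infty$. In both cases* (N1)–(N4) *hold for superscripts in $\mathcal N$.*

*Proof.* Any other choice of $a$ has the form $as$ with $s(1)=1$. By (2.1), $K_1^m(as)=K_1^m(a)K_1^m(s)$, and $K_1^m(s)$ commutes with $h$ by (L). So $\nu_j^n$ is a well-defined homomorphism.

Taking $a=e$ gives the first equation of (4.2). The second holds because $K_1^{m+1}a=K_1^m(\kappa_1a)$ and $(\kappa_1a)(1)=j$. Condition (N1) follows from (ii+). Condition (N4) follows from $K_1^m(ga)=K_j^m(g)K_1^m(a)$, since $ga$ may be used to define $\nu^n_{g(j)}$.

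*Proof of (N3).* Put $x=K_1^ma$ and $y=\nu_j^nh$, so that $yx=xh$. Let $p=x^{-1}(k)$. Applying $\kappa_p$ gives
$$\kappa_k(y)\,\kappa_p(x)=\kappa_{h(p)}(x)\,\kappa_p(h).\tag{4.3}$$

If $j\le k<j+m$, then $p=k-j+1\le m$. By (2.2), $\kappa_px=\kappa_{h(p)}x=K_1^{m+1}a$. So (4.3) says that $\kappa_ky=\nu_j^n(\kappa_ph)$.

Otherwise $p>m$. Then $h(p)=p$, and $\kappa_ph=h$ by (2.3). Also $\kappa_px=K_1^m(a')$, where $a'=\kappa_{p-m+1}a$. So (4.3) says that $\kappa_ky=\nu_{a'(1)}^{n+1}(h)$. Finally, $a'(1)=j+1$ if $k<j$, and $a'(1)=j$ if $k\ge j+m$.

*Proof of (N2).* Choose $b\in G_r$ with $b(1)=i$. Here $r=l$ if $l$ is finite, and $r$ is a sufficiently large integer otherwise. Then $\nu_i^l(h)$ is represented by $K_1^m(b)\,\iota^{r-1}(h)\,K_1^m(b)^{-1}$. Put $b'=\nu_j^n(b)$, so that $b'(j)=i+j-1$. By (N3), (4.2) and (N4),
$$\nu_j^n\nu_i^l(h)=K_j^m(b')\,\nu_j^{n+r-1}(h)\,K_j^m(b')^{-1}=\nu_{i+j-1}^{n+r-1}(h).$$
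In both cases $n+r-1=n+l-1$. ∎

**Proof of Theorem A.** Assume (L) and (E). Proposition 3.1 and Lemma 4.1 give a family of insertions with $\nu_1^2=\iota$. By Lemma 2.1, $G$ underlies an action operad.

Let $G'$ be an action operad and let $\varphi\colon G\to G'$ be a morphism of cloning systems. For $a\in G_n$ with $a(1)=j$, condition (N4) in $G'$ gives
$$\nu_j^n(\varphi h)=K_1^m(\varphi a)\,\iota^{n-1}(\varphi h)\,K_1^m(\varphi a)^{-1}=\varphi(\nu_j^nh).$$
So $\varphi$ preserves insertions, and hence compositions. Taking $\varphi$ to be the identity proves uniqueness. ∎

## 5. The embedding theorem

Throughout this section $G$ satisfies (ii+) and (iv+).

### 5.1. Systems that move the first strand

Suppose that $G$ is a cloning system with injective $\iota$, that (L) holds, and that some element moves $1$.

If $g(1)=j\ge2$, then $\kappa_{g^{-1}(1)}g$ sends $1$ to $j+1$, and $\kappa_1g$ sends $2$ to $j+1$. So the $G_\infty$-orbit of $1$ contains $2$, and it contains $j+1$ whenever it contains $j\ge2$. Thus $G_\infty$ is transitive.

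Lemma 4.1 now gives an endomorphism $\zeta=\nu_2^\infty$ of $G_\infty$, with $\nu_j^\infty=\zeta^{j-1}$. Regard each $G_n$ as a subgroup of $G_\infty$, and put
$$A_n=\big\langle\,\zeta^p(G_{n-p}):0\le p<n\,\big\rangle\le G_\infty.$$
Then $G_n\le A_n\le A_{n+1}$, $\zeta(A_n)\le A_{n+1}$ and $\pi(A_n)\le\Sigma_n$.

By (N3), each generator $y$ of $A_n$ satisfies
$$\kappa_ky\in A_{n+1}\text{ for all }k,\qquad \kappa_ky=y\text{ for }k>n.\tag{5.1}$$
By (v), the same holds for every $y\in A_n$. So $A$, with the inclusions as $\iota$, is a cloning system containing $G$. It satisfies (ii+) and (iv+).

We claim that the maps $\nu_j^n=\zeta^{j-1}\colon A_m\to A_{n+m-1}$ are insertions. Conditions (N1) and (N2) are clear. For (N3), regard $h\in A_m$ as an element of some $G_M$ with $M\ge m$, and apply Lemma 4.1. When $j+m\le k<j+M$, use also that $\kappa_{k-j+1}h=h$ by (5.1).

It suffices to check (N4) on a generator $h=\zeta^p(h')$, where $h'\in G_{m-p}$. Put $g'=K_j^{p+1}g$. Then
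$$K_j^mg=K_{j+p}^{m-p}g',\qquad g'(j+p)=g(j)+p.$$
So the required identity is (N4) of Lemma 4.1 for $g'$, $j+p$ and $h'$.

By Lemma 2.1, $A$ is an action operad. This proves Theorem B(1) when some element moves $1$.

### 5.2. An enveloping operad

For the remaining cases we use a presentation modelled on the standard presentation of the cactus groups.

Let $S_N$ be the set of symbols $\langle p,h,q\rangle$ with $p,q\ge0$, $h\in G_r$ and $p+r+q=N$. Such a symbol stands for $h$ with $p$ idle strands on its left and $q$ on its right, and this defines its permutation. Put
$$\nu_j^n\langle p,h,q\rangle=\langle p+j-1,\,h,\,q+n-j\rangle,$$
$$\kappa_k\langle p,h,q\rangle=\begin{cases}\langle p+1,h,q\rangle&k\le p,\\ \langle p,\kappa_{k-p}h,q\rangle&p<k\le p+r,\\ \langle p,h,q+1\rangle&k>p+r.\end{cases}$$
The identities (ii+), (iv), (iv+) and (N1)–(N3) hold on symbols, by these formulas and the corresponding identities in $G$. Hence so does (2.2).

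Extend $\pi$ and $\nu_j^n$ multiplicatively to the free monoid on $S_N$. Extend $\kappa_k$ by
$$\kappa_k(x_1\cdots x_s)=\kappa_{k_1}(x_1)\cdots\kappa_{k_s}(x_s),\qquad k_i=(x_{i+1}\cdots x_s)(k).$$
Thus $\kappa_k$ clones one strand throughout the word. So (v) and (ii+) hold for words. The other identities hold letter by letter:

- The two sides of (iv) clone the same two distinct strands of each letter, in opposite orders.
- The two sides of (iv+) apply $\kappa_{j_i+1}\kappa_{j_i}$ and $\kappa_{j_i}\kappa_{j_i}$ to the $i$-th letter, because cloned strands stay parallel.
- In (N3), a strand that starts to the left of, inside, or to the right of the block stays there throughout the word.

Let $U_N$ be the quotient of this monoid by the relations
$$\langle p,e,q\rangle=1,\qquad\langle p,h,q\rangle\langle p,h',q\rangle=\langle p,hh',q\rangle,\tag{R1}$$
$$K_j^m(x)\,\nu_j^n(y)=\nu_{x(j)}^n(y)\,K_j^m(x).\tag{R2}$$
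In (R2), $x\in S_n$, $y\in S_m$, $j\in[n]$ and $n+m-1=N$. In the setting of Theorem B(1), impose also
$$\langle p,\iota h,q\rangle=\langle p,h,q+1\rangle.\tag{R3}$$
By (R1), $U_N$ is a group.

**Lemma 5.1.** *The groups $U_N$ form an action operad, and $\eta(h)=\langle0,h,0\rangle$ defines a morphism $G\to U$ of bare cloning systems. If* (R3) *is imposed, $\eta$ also commutes with $\iota$.*

*Proof.* The two sides of each relation have the same permutation. Each $\nu_i^l$ takes relations to relations of the same type. Each $\kappa_k$ takes (R1) to (R1), by (v). It takes (R3) to a consequence of (R3), by (iii) and (vii).

Write $R(x,j,y)$ for the relation (R2). By (v), (2.2) and (N3), $\kappa_k$ carries its two sides to the two sides of
$$\begin{cases}R(\kappa_kx,\;j+1,\;y)&k<j,\\ R(x,\;j,\;\kappa_{k-j+1}y)&j\le k<j+m,\\ R(\kappa_{k-m+1}x,\;j,\;y)&k\ge j+m.\end{cases}$$
To check the right-hand sides in the first and third cases, note that the index of $\nu_{x(j)}$ rises by one exactly when the newly cloned strand of $x$ ends to the left of $x(j)$. This is also exactly when that cloning moves the endpoint of strand $j$ to $x(j)+1$.

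So all the operations descend to $U$, together with the identities established for words. For a fixed symbol $x$, condition (N4) equates two homomorphisms in the variable $y$, so it follows from (R2). By (2.1), the set of $x$ satisfying (N4) for all $j$ and $y$ is closed under products. Hence (N4) holds in $U$, and Lemma 2.1 applies. The statements about $\eta$ follow from the definitions, (R1) and (R3). ∎

To prove that $\eta$ is injective, we construct group homomorphisms $\theta\colon U_N\to G_N$ with $\theta\eta=\mathrm{id}$. They need not commute with $\pi$ or with cloning.

**Proof of Theorem B(2).** Here (R3) is not imposed. Put $\theta\langle0,h,0\rangle=h$, and send every other symbol to $e$. This respects (R1).

Consider (R2). If $n\ge2$, both insertions are sent to $e$, so the relation is respected. If $n=1$, then $x=\langle0,g,0\rangle$ with $g\in G_1$, and $\theta(K_1^mx)=K_1^mg$ is central by hypothesis. So $\theta$ is well defined. ∎

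**End of the proof of Theorem B(1).** By Section 5.1, we may assume that every element of $G$ fixes $1$. Then so does every symbol. Put $\theta\langle0,h,q\rangle=\iota^qh$, and $\theta\langle p,h,q\rangle=e$ for $p>0$. This respects (R1) and (R3).

Consider (R2). If $j\ge2$, then $x(j)\ge2$, and both insertions are sent to $e$. If $j=1$, then
$$\theta(K_1^mx)=K_1^m(\theta x),\qquad\theta(\nu_1^ny)=\iota^{n-1}(\theta y),$$
and these commute by (L). So $\theta$ is well defined. ∎

### 5.3. Recognition without a transposition in $G_2$

**Corollary 5.2.** *Let $G$ be a cloning system.*

1. *If $\pi$ is trivial, then $G$ underlies an action operad if and only if* (iv+) *and* (L) *hold.*
2. *Suppose that $\iota$ is injective and some element moves $1$. Then $G$ underlies an action operad if and only if* (ii+), (iv+) *and* (L) *hold and the endomorphism $\zeta$ of Section 5.1 satisfies $\zeta(G_m)\le G_{m+1}$ for all $m$. The structure is then unique.*

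*Proof.* For (1), take $\nu_1^n=\iota^{n-1}$, and let $\nu_j^n$ be trivial for $j\ge2$. Conditions (N1)–(N3) follow from (iii) and (2.3), and (N4) reduces to (L).

For (2), the last condition makes $A=G$ in Section 5.1. Conversely, in any operad structure on $G$, conditions (N2) and (N4) force $\nu_j^n(h)=\zeta^{j-1}(h)$ in $G_\infty$. This gives uniqueness, and shows that $\zeta(h)=\nu_2^2(h)\in G_{m+1}$. ∎

For an action operad with nullary operations, $\pi$ is either trivial or surjective in every arity [CG]. So Theorem A and Corollary 5.2(1) together apply to the positive-arity part of every such operad.

If $\pi$ is non-trivial but every element fixes $1$, Theorem B decides whether $G$ embeds in an action operad. In that case we give no criterion for $G$ itself to be one.

## 6. Operadic cloning systems are restricted

An operadic cloning system in the sense of [ACCG] satisfies (iv+). Its maps $\nu_j^n=\iota^{n-j}\zeta^{j-1}$ satisfy (N1), by axioms (i) and (i′). They also satisfy (N4), which is axiom (viii). We use only these properties.

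**Proof of Theorem C.** Suppose that $\varepsilon_j(g)=1$ for some $g\in G_n$. For $1\le r<m$, formula (2.2) gives
$$K_j^mg=K_j^rK_{j+1}^{m-r}(\kappa_jg).$$
Strands $j$ and $j+1$ of $\kappa_jg$ cross. So by (ii), under $K_j^mg$ the first $r$ strands of the block $\{j,\dots,j+m-1\}$ end to the right of the other $m-r$. This holds for every $r$, so $K_j^mg$ maps the block onto $\{g(j),\dots,g(j)+m-1\}$ in reverse order.

By (N1) and (N4), $\pi(h)$ therefore commutes with the order reversal of $[m]$, for every $m$ and every $h\in G_m$.

Now take $h=\iota^{n+1}\kappa_jg\in G_{2n+2}$. Its permutation is non-trivial and is supported in the first half of $[2n+2]$. Its conjugate by the reversal is supported in the second half. This is a contradiction. ∎

The signed symmetric and twisted braid systems of [Za] are not restricted. They are therefore not operadic for any choice of $\zeta$, contrary to Example 2.9 and Section 3 of [ACCG]. For these two families one can also see this directly: axiom (viii) with $n=1$ would make the clone of a half twist central. Zhang [Zh, Examples 2.28 and 2.29] had already observed this obstruction to their being group operads.

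## 7. Labelled systems

A **labelling** of a cloning system $G$ consists of a subgroup $H\le G_1$ and maps $\ell=(\ell_1,\dots,\ell_n)\colon G_n\to H^n$ such that:

- **(H1)** $\ell_j(gg')=\ell_{g'(j)}(g)\,\ell_j(g')$, and $\ell_1(x)=x$ for $x\in H$;
- **(H2)** $\ell(\iota g)=(\ell(g),e)$, and if $\ell_j(g)=e$ then $\ell(\kappa_jg)$ is $\ell(g)$ with its $j$-th entry repeated.

Write $(\mathrm L_H)$ for condition (L) restricted to those $g$ with $g(1)=1$ and $\ell_1(g)=e$. For trivial $H$ this is (L).

### From triples to labelled systems

The following construction generalises those of Skipper and Zaremsky [SZ1, SZ2], in which $A$ consists of the symmetric groups or the braid groups.

Let $W_n=A_n\ltimes H^n$. Write $x^{(i)}$ for $x\in H$ placed in the $i$-th factor, so that $ax^{(i)}a^{-1}=x^{(a(i))}$. For $g=a\prod_ix_i^{(i)}$ put $\pi(g)=\pi(a)$ and $\ell_i(g)=x_i$. Define
$$\nu_j^r(g)=\nu_j^r(a)\prod_ix_i^{(i+j-1)},\qquad d_j(g)=\kappa_j(a)\prod_{i<j}x_i^{(i)}\prod_{i>j}x_i^{(i+1)},$$
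and put $\iota=\nu_1^2$.

Compare $A$-components and labels separately. This shows that $W$, with the $d_j$ as cloning maps, is a cloning system satisfying (ii+), (iv+) and (N1)–(N3).

It also satisfies (N4) for $m\ge2$. Indeed, $d_j^{\,m-1}(g)$ is $K_j^m(a)$ times labels outside the block. Those labels commute with $\nu_j^n(w)$ for $w\in W_m$. The element $K_j^m(a)$ conjugates $\nu_j^n(w)$ to $\nu_{a(j)}^n(w)$, by (N4) and (ii+) in $A$.

Now use $\psi\colon H\to W_2$ to define the actual cloning maps:
$$\kappa_j(g)=d_j(g)\,\nu_j^n\big(\psi(\ell_jg)\big),\qquad g\in W_n.$$
They extend the cloning maps of $A$, and $\kappa_jg=d_jg$ whenever $\ell_jg=e$. Call the result $W(A,H,\psi)$.

Axioms (i), (ii), (iii), (vii), (H1) and (H2) follow directly from the formulas. Axiom (v) follows from (v) for the $d_j$, (N4) with $m=2$, and (H1). For $l<j$, (v) and (N3) give
$$\begin{aligned}\kappa_l\kappa_jg&=d_ld_j(g)\;\nu_l^{n+1}(\psi x_l)\;\nu_{j+1}^{n+1}(\psi x_j),\\ \kappa_{j+1}\kappa_lg&=d_{j+1}d_l(g)\;\nu_{j+1}^{n+1}(\psi x_j)\;\nu_l^{n+1}(\psi x_l).\end{aligned}$$
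The first factors agree. The other two commute by (N4), since $\nu_l^{n+1}(\psi x_l)=d_{j+1}\nu_l^n(\psi x_l)$. So (iv) holds.

Suppose that $g(1)=1$ and $\ell_1g=e$. For $m\ge2$, the element $K_1^mg=d_1^{\,m-1}g$ commutes with $\iota^{n-1}W_m$ by (N4). For $m=1$, the element $g$ commutes with $H^{(1)}$, and it commutes with $\iota^{n-1}A_1$ by (L) in $A$. So $(\mathrm L_H)$ holds. Finally, any $t\in A_2$ with $\pi(t)=(1\,2)$ has trivial labels and satisfies (E).

### Proof of Theorem D

The triple can be recovered from $W(A,H,\psi)$. The group $A_n$ consists of the elements with trivial labels. The operad structure of $A$ is determined by Theorem A, and $\psi=\kappa_1|_H$. It remains to show that every labelled system $G$ as in the theorem arises in this way.

Let $A_n\subseteq G_n$ be the set of elements with trivial labels. By (H1) and (H2), $A$ is a cloning subsystem. It contains $t$ and satisfies (L). By Theorem A it is an action operad, and by Proposition 3.1 each $A_n$ is transitive on $[n]$.

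For $x\in H$, put $x^{(j)}=a\,\iota^{n-1}(x)\,a^{-1}$, where $a\in A_n$ and $a(1)=j$. By $(\mathrm L_H)$ with $m=1$, this does not depend on $a$. Hence $bx^{(j)}b^{-1}=x^{(b(j))}$ for all $b\in A_n$.

The element $x^{(j)}$ has trivial permutation. By (H1) and (H2), its $j$-th label is $x$ and its other labels are trivial. So $(\mathrm L_H)$ shows that $x^{(1)}$ commutes with $y^{(j)}$ for $j\ne1$. Conjugating by $A_n$, we see that $x^{(i)}$ and $y^{(j)}$ commute whenever $i\ne j$.

We obtain homomorphisms $\Phi\colon A_n\ltimes H^n\to G_n$ that preserve $\pi$, $\iota$ and labels. An element of $\ker\Phi$ has trivial labels, so it lies in $A_n$ and is trivial. For $g\in G_n$, the element $g\big(\prod_j\ell_j(g)^{(j)}\big)^{-1}$ has trivial labels, so $\Phi$ is onto.

Identify $G_n$ with $A_n\ltimes H^n$, and put $\psi=\kappa_1|_H$. This is a homomorphism by (v). The cloning maps of $G$ and of $W(A,H,\psi)$ agree on $A_n$ and on $H\le G_1$. By (iii) and (2.3), they agree on $\iota^{n-1}H$. The subgroups $A_n$ and $\iota^{n-1}H$ generate $G_n$, so by (v) the cloning maps agree everywhere. ∎

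**Examples.** Let $t$ be the standard generator of $A_2$.

- The signed symmetric system of [Za] has $A=\Sigma$, $H=\langle\tau\rangle\cong\mathbb Z/2$ and $\psi(\tau)=t\,\tau^{(1)}\tau^{(2)}$.
- The twisted braid system of [Za] is given by the same formula, with $A$ the braid operad and $H\cong\mathbb Z$.
- Let $H$ be a binary self-similar or braided self-similar group, and let $\psi$ be its wreath recursion. This gives the systems of [SZ1, SZ2], which in general satisfy neither (ii+) nor (iv+).

## 8. Sharpness

**(E) does not follow from (L) and (ii+).** Let $G_n=\mathbb Z\times\Sigma_n$, with $\pi$ the projection, $\iota(k,\sigma)=(k,\iota\sigma)$, and
$$\kappa_j(k,\sigma)=\big(k+\delta_{j,1}-\delta_{\sigma(j),1},\;c_j\sigma\big).$$
The correction terms telescope, which gives (v). Cloning another strand does not change whether a given strand starts or ends at $1$, which gives (iv). The remaining axioms and (ii+) are clear. Condition (L) holds because the correction vanishes when $j=\sigma(j)=1$. But for $t=(k,(1\,2))$, the two sides of (E) have first coordinates $k+2$ and $k+1$.

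**(L) does not follow from (ii+) and (iv+).** Take $W(\Sigma,H,\psi)$ with $\psi(x)=x^{(1)}x^{(2)}$ and $H$ non-abelian. Then (L) fails for $n=m=1$.

**Uniqueness needs a hypothesis on $\pi$.** Let $G_n=\mathbb Z$, with $\pi$ trivial and $\kappa_j=\iota=\mathrm{id}$. The insertions $\nu_j^n=\mathrm{id}$ and those of Corollary 5.2(1) give different action operads.

**Unlike $\zeta$, the map $\iota$ cannot be forgotten.** On $\mathbb Z\times\Sigma_n$ put $\kappa_j(k,\sigma)=(k,c_j\sigma)$. Both $\iota(k,\sigma)=(k,\iota\sigma)$ and $\iota(k,\sigma)=(0,\iota\sigma)$ satisfy the conditions of Theorem A. They give different action operads with the same bare system.

**"Embeds in" cannot be replaced by "underlies" in Theorem B(1).** By Theorem A, $W=W(\Sigma,\mathbb Z,\psi)$ with $\psi(x)=x^{(1)}x^{(2)}$ is an action operad. It has a cloning subsystem given by
$$G_1=0,\quad G_2=\mathbb Z\cdot(1,-1),\quad G_3=\{x\in\mathbb Z^3:x_1\equiv x_2\bmod2\},\quad G_n=W_n\ \ (n\ge4).$$
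Here $\zeta(1,-1)=(0,1,-1)\notin G_3$. By Corollary 5.2(2), $G$ underlies no action operad.

## References

[ACCG] J. Aramayona, F. Cantero, V. Carmona and J. J. Gutiérrez, *Cloning systems and action operads*, arXiv:2303.09873; published 2026. Numbering and statements refer to the arXiv version.

[CG] A. S. Corner and N. Gurski, *Operads and equivariance*, arXiv:2603.19854.

[S] Semidetnov, *The operad associated to a crossed simplicial group*, arXiv:2512.14498.

[SZ1] R. Skipper and M. C. B. Zaremsky, *Almost-automorphisms of trees, cloning systems and finiteness properties*, arXiv:1709.06524.

[SZ2] R. Skipper and M. C. B. Zaremsky, *Braiding groups of automorphisms and almost-automorphisms of trees*, arXiv:2109.13389.

[WZ] S. Witzel and M. C. B. Zaremsky, *Thompson groups for systems of groups, and their finiteness properties*, Groups Geom. Dyn. 12 (2018), 289–358.

[Y] J. Yoshida, *Group operads as crossed interval groups*, arXiv:1806.03012.

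[Za] M. C. B. Zaremsky, *A user's guide to cloning systems*, arXiv:1606.08762.

[Zh] W. Zhang, *Group operads and homotopy theory*, arXiv:1111.7090.
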